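\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}

\title[A H\"ormander theorem on infinite-dimensional nilpotent groups]{A H\"ormander theorem for heat kernel measures on infinite-dimensional nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove integration by parts formulas of all orders, and quasi-invariance, for hypoelliptic heat kernel measures on infinite-dimensional nilpotent groups. The step is arbitrary, and infinitely many directions may be free of noise. Under a boundedness condition on the bracket, each of the two properties is equivalent to a H\"ormander condition. The estimates do not depend on the dimension.
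\end{abstract}
\maketitle

\section{Introduction}

\subsection{Previous results}
Dobbs and Melcher \cite{DM} proved that the heat kernel measures on the Heisenberg-like groups of Driver and Gordina \cite{DG} are \emph{smooth}. This means that every product of left-invariant, or of right-invariant, Cameron--Martin vector fields can be integrated by parts, with a weight in every $L^p$, $p<\infty$. Their theorem has three restrictions: the noise is elliptic, the step is two, and the commutator subgroup is finite-dimensional. The strongest related results known to us are the following.
\begin{itemize}
\item For hypoelliptic noise on the same groups, Baudoin, Gordina and Melcher \cite{BGM} proved quasi-invariance, and Driver, Eldredge and Melcher \cite{DEM} proved smoothness. Section 9 of \cite{DEM} asks for two extensions: to infinite-dimensional centers, and to step three or higher.
\item For elliptic noise, Melcher \cite{M1,M2} proved quasi-invariance in arbitrary step.
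\item Phillips \cite{Ph} studied hypoelliptic heat kernel measures on graded nilpotent groups with infinitely many vertical directions, and proved quasi-invariance for a class of Heisenberg-like groups.
\item On finite-dimensional Carnot groups of any step there are gradient bounds with constants controlled by the homogeneous dimension \cite{BB,BY}. General H\"ormander theorems in infinite dimensions, such as \cite{BT}, concern finite-dimensional projections of the law.
\end{itemize}
We remove all three restrictions at once.

\subsection{Setting}
Let $\g$ be a real separable Hilbert space with a continuous Lie bracket, nilpotent of step at most $r$. Let $G$ be $\g$ with the Baker--Campbell--Hausdorff product. It plays the role of the Cameron--Martin group. We write $e^v$ for $v\in\g$ regarded as an element of $G$, and $\mathbf e$ for the identity.

The noise acts in a closed subspace $H\subset\g$, with orthogonal projection $P$ and orthonormal basis $(e_i)$. Put $A_i=\ad e_i$. Our standing assumption is that, for some $\kappa<\infty$,
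\begin{equation}\tag{B}
\sum_i|A_ix|^2\le\kappa^2|x|^2,\qquad \sum_i|A_i^*x|^2\le\kappa^2|x|^2\qquad(x\in\g).
\end{equation}
The \emph{H\"ormander condition} is that, for some $\gamma>0$,
\begin{equation}\tag{H}
|x|_*^2:=|Px|^2+\sum_i|A_i^*x|^2\ge\gamma^2|x|^2\qquad(x\in\g).
\end{equation}
By duality, (H) holds exactly when every element of $\g$ can be written as $h+\sum_i[e_i,x_i]$ with $h\in H$ and $\sum|x_i|^2<\infty$. In finite dimensions this says that $H$ generates $\g$.

Let $B^i$ be independent real Brownian motions. The vectors $e_1,\dots,e_n$ generate a finite-dimensional Lie algebra, with group $G_n\subset G$. Let $g^n_t\in G_n$ solve
\[
dg^n_t=\sum_{i\le n}g^n_te_i\circ dB^i_t,\qquad g^n_0=\mathbf e .
\]
Embed $\g$ in $\mathbb R^{\mathbb N}$ using an orthonormal basis $(b_\mu)$. Proposition \ref{p:process} shows that, for $y,z\in G$, the coordinates of $yg_t^nz$ converge in $L^2$. We denote the limit by $yg_tz$ and its law by $\nu_t^{y,z}$. The \emph{heat kernel measure} $\nu_t$ is the law of $g_t$. The same proposition shows that $yg_tz$ is a measurable function of $g_t$. Thus $\nu^{y,z}_t$ is the image of $\nu_t$ under a measurable translation, as in \cite[\S1.4]{DEM}.

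A \emph{test function} is a smooth function of finitely many coordinates whose derivatives of all orders are polynomially bounded. For $v\in\g$, let $\hat v$ and $\tilde v$ be the vector fields with flows $x\mapsto e^{sv}x$ and $x\mapsto xe^{sv}$. If $X_1,\dots,X_m$ are such fields, with flows $\Phi^j_s$, then as usual
\[
(X_1\cdots X_mf)(g_t)=\partial_{s_1}\cdots\partial_{s_m}\big|_{s=0}\,f(\Phi^m_{s_m}\cdots\Phi^1_{s_1}g_t).
\]

\subsection{Results}
\begin{theorem}\label{t:main}
Assume \textup{(B)} and let $t>0$.

\textup{(a)} Suppose \textup{(H)} holds. Let $v_1,\dots,v_m\in\g$ and $X_j\in\{\hat v_j,\tilde v_j\}$. There is a function $\psi$ such that, for all test functions $f$,
\begin{equation}\label{e:ibp}
\E[(X_1\cdots X_mf)(g_t)]=\E[f(g_t)\psi(g_t)].
\end{equation}
With $\Lambda=\kappa+\gamma^{-1}+t+t^{-1}$ and an exponent $a$ depending only on $r$,
\begin{equation}\label{e:bound}
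\|\psi\|_{L^p(\nu_t)}\le(\Lambda mp)^{am}\,|v_1|\cdots|v_m|\qquad(2\le p<\infty).
\end{equation}

\textup{(b)} Suppose \textup{(H)} holds. Then $\nu_t^{y,z}$ is equivalent to $\nu_t$ for all $y,z\in G$.

\textup{(c)} Suppose \textup{(H)} fails. Then there is $v\in\g$ such that the law of $e^{sv}g_t$ is singular to $\nu_t$ for every $s\ne0$, and no $\psi\in L^1(\nu_t)$ satisfies \eqref{e:ibp} for $m=1$, $X_1=\hat v$.
\end{theorem}

Condition (B) holds whenever the bracket is Hilbert--Schmidt. Condition (H) holds whenever $H$ generates $\g$ algebraically, in particular when $H=\g$. So part (a) contains the integration by parts formulas for heat kernel measures in \cite{DM} and \cite{DEM}; see Remark \ref{r:banach}. The theorem also applies to bracket-generating noise on all the nilpotent semi-infinite groups of \cite{M1}, whose brackets are Hilbert--Schmidt.

Condition (B) is much weaker than the Hilbert--Schmidt condition. Call $\g$ \emph{canonically stratified} if $\g=\g_1\oplus\dots\oplus\g_r$ orthogonally, $H=\g_1$, and for $j<r$ the bracket extends to a coisometry from the Hilbert tensor product $\g_1\otimes\g_j$ onto $\g_{j+1}$. In other words, each higher layer carries the quotient norm. Every Carnot algebra with an inner product on its first layer has such a norm.

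\begin{corollary}\label{c:strat}
Let $\g$ be canonically stratified, and suppose that
\[
\sum_i|[e_i,h]|^2\le\kappa_1^2|h|^2\qquad(h\in\g_1).
\]
Then \textup{(a)} and \textup{(b)} hold, with $\gamma=1$ and $\kappa=\max(1,2r\kappa_1)$.
\end{corollary}

This hypothesis involves only the step-two quotient of $\g$. For example, take an infinite connected graph of bounded degree, such as $\mathbb Z^3$. Form the step-$r$ nilpotent Lie algebra with one generator for each vertex, subject only to the relations that non-adjacent generators commute. All its layers are infinite-dimensional and its bracket is not Hilbert--Schmidt, but the corollary applies. For the infinite complete graph, (a) and (b) are false, so the first inequality in (B) cannot be omitted. Both examples are treated in Section \ref{s:ex}.

To our knowledge, (a) and (b) are new for infinite-dimensional hypoelliptic groups of step at least three, and (a) is new already in step two when there are infinitely many vertical directions. This provides both extensions requested in \cite{DEM}, as far as integration by parts and quasi-invariance are concerned. The dimension-free bound \eqref{e:bound} and the converse (c) also appear to be new. We do not prove $L^p$ bounds for the densities in (b), which \cite{BGM,DEM,M1,M2} obtain in their settings, and we do not optimize $a$.

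\subsection{Method}
We do not estimate the smallest eigenvalue of the Malliavin covariance. Instead we construct an exact right inverse for the derivative of the endpoint map. A rapidly oscillating control, correlated with the noise, produces a bracket direction up to a small error. We correct the error in the same way and iterate. Each round raises the degree in Wiener chaos by a bounded amount, while the errors can be made to decay factorially.

Producing brackets by oscillation is classical in control theory. Removing a residual by successive approximate controls is an idea used, over an infinite time horizon, by Hairer and Mattingly \cite{HM}. The proof of (b) adapts the classical principle that the strong Feller property and approximate controllability give equivalence of laws.

\subsection*{Conventions}
Dividing the norm of $\g$ by $\sqrt t$ replaces $e_i$ by $\sqrt t\,e_i$, $\kappa$ by $\sqrt t\,\kappa$, and $\gamma$ by $\gamma\min(1,\sqrt t)$. By Brownian scaling we may therefore assume that the terminal time is $1$. We write $g=g_1$, $g^n=g^n_1$ and $\nu^{y,z}=\nu_1^{y,z}$, and use $t\in[0,1]$ as a running variable. Now $\Lambda=2+\kappa+\gamma^{-1}$, where the last term is omitted if (H) is not assumed.

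The letter $a$ denotes a constant that depends only on $r$ and may increase from line to line. Since $\Lambda\ge2$, a factor $\Lambda^a$ absorbs any constant depending on $r$. We put $C_d=(\Lambda(d+1))^a$.

\section{Random operators on Wiener chaos}

Sections 2 and 3 use only (B). Let $\cH=L^2([0,1];H)$, and let $D$ and $\delta$ be the Malliavin derivative and the divergence \cite{Nu}. For a Hilbert space $E$, let $\cP_d(E)$ be the sum of the $E$-valued Wiener chaoses of order at most $d$. Its elements are called \emph{polynomials} of degree at most $d$. For $F\in\cP_d(E)$, $u\in\cP_d(\cH\otimes E)$ and $p\ge2$, we have $\delta u\in\cP_{d+1}(E)$ and
\begin{equation}\label{e:chaos}
\|F\|_p\le(p-1)^{d/2}\|F\|_2,\quad \|DF\|_2\le\sqrt d\,\|F\|_2,\quad\|\delta u\|_2\le\sqrt{d+1}\,\|u\|_2 .
\end{equation}
The first inequality is Nelson's hypercontractivity. It holds for vectors because the Ornstein--Uhlenbeck semigroup is a Markov semigroup.

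An \emph{elementary operator} of degree at most $d'$ is a finite sum $T=\sum\varphi_jT_j$, where $\varphi_j\in\cP_{d'}(\mathbb R)$ and the $T_j$ are bounded operators on $\g$. We write $T=O(\alpha)$ if its degree is at most $a$ and
\[
\|TF\|_2\le C_d\,\alpha\,\|F\|_2\qquad\text{for all $d\ge0$ and }F\in\cP_d(\g).
\]
Clearly $O(\alpha)O(\beta)=O(\alpha\beta)$. Also $T=O(\alpha)$ implies $T^*=O(\alpha)$, because $\|T^*F\|_2^2=\E\ip{F,TT^*F}$.

Call a family $(T_i)$ of operators \emph{$c$-bounded} if $\sum T_i^*T_i\le c^2$ and $\sum T_iT_i^*\le c^2$. The second inequality is equivalent to $|\sum T_ix_i|^2\le c^2\sum|x_i|^2$. Condition (B) says that $(A_i)$ is $\kappa$-bounded. The next lemma is a form of the usual number-operator bound for creation and annihilation operators.

\begin{lemma}\label{l:ito}
Let $(T_i)_{i\le n}$ be $c$-bounded. Let $U_t=O(\alpha)$ and $V_t=O(\beta)$ be adapted, piecewise continuous processes on an interval $I$, with values in a fixed finite-dimensional space of operators. Then, uniformly in $n$,
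\[
\sum_{i\le n}\int_IU_tT_iV_t\,dB^i_t=O\big(c\alpha\beta|I|^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $F\in\cP_d(\g)$. The product rule for $\delta$ gives
\[
\Big(\sum_i\int_IU_tT_iV_t\,dB^i_t\Big)F=\delta\Big(1_I\sum_ie_i\otimes UT_iVF\Big)+\int_IU_t\sum_iT_iV_tD^i_tF\,dt .
\]
Since $\sum T_i^*T_i\le c^2$, we have $\sum_i\|U_tT_iV_tF\|_2^2\le(C_dc\alpha\beta)^2\|F\|_2^2$. So \eqref{e:chaos} bounds the first term. Since $\sum T_iT_i^*\le c^2$, the last integrand has $L^2$ norm at most $C_dc\alpha\beta(\sum_i\|D^i_tF\|_2^2)^{1/2}$. The Cauchy--Schwarz inequality in $t$ and \eqref{e:chaos} bound its integral.
\end{proof}

Put $M^n_t=\Ad g^n_t$ and $K_n=\frac12\sum_{i\le n}A_i^2$. Then $\|K_n\|\le\kappa^2/2$ and
\begin{equation}\label{e:M}
dM^n_t=\sum_{i\le n}M^n_tA_i\,dB^i_t+M^n_tK_n\,dt,\qquad M_0^n=\mathrm{Id}.
\end{equation}

\begin{lemma}\label{l:M}
The operator $M^n_t$ is elementary of degree at most $r-1$. Uniformly in $n$, we have $M^n_t=O(1)$ and $M^n_t-M^n_s=O(|t-s|^{1/2})$. For every $\g$-valued polynomial $F$, both $M^n_tF$ and $(M_t^n)^*F$ converge in $L^2$ as $n\to\infty$.
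\end{lemma}

\begin{proof}
A product of $r$ of the $A_i$ vanishes. So the Picard series for \eqref{e:M} has at most $r$ terms, and they take values in the finite-dimensional algebra generated by $\mathrm{Id},A_1,\dots,A_n$. Applying Lemma \ref{l:ito} successively to these terms gives $M^n_t=O(1)$. One more application gives the bound on increments.

By (B), $|(K_{n'}-K_n)x|\le\kappa(\sum_{i>n}|A_ix|^2)^{1/2}$ for $n'>n$. Thus $K_n$ converges strongly, and in the same way so does $K_n^*$. Duhamel's formula gives
\begin{equation}\label{e:duh}
M^n_t=\sum_{j<r}\ \sum_{i_1,\dots,i_j\le n}\int e^{s_1K_n}A_{i_1}e^{(s_2-s_1)K_n}\cdots A_{i_j}e^{(t-s_j)K_n}\,dB^{i_1}_{s_1}\cdots dB^{i_j}_{s_j},
\end{equation}
where the integrals are over $0<s_1<\dots<s_j<t$ and the term $j=0$ is $e^{tK_n}$.

Apply the $j$th integrand to $v\in\g$. The result is an element of $\ell^2(\mathbb N^j;\g)$, obtained from $v$ by composing the maps $e^{sK_n}$ and $x\mapsto(1_{i\le n}A_ix)_i$. These maps are uniformly bounded and converge strongly. By It\^o's isometry and dominated convergence, $M^n_tv$ converges in $L^2$, hence in every $L^p$. So $M^n_tF$ converges when $F$ is a finite sum of scalar polynomials times fixed vectors. Such $F$ are dense in $\cP_d(\g)$, and the uniform bound gives the general case. The same argument applies to the adjoints.
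\end{proof}

Denote the limits by $M_tF$ and $M_t^*F$, and put $M=M_1$. These maps act on polynomials; we do not claim that they are bounded operators on $\g$ for a fixed sample point. They satisfy the bounds of Lemma \ref{l:M} and commute with multiplication by scalar polynomials. Moreover $\ip{M_t^*F,F'}=\ip{F,M_tF'}$ almost surely. By the uniform bounds, finite products of the $M^n_t$, their adjoints and fixed bounded operators also converge on polynomials.

For a polynomial $w$ with values in $L^2([0,1];\g)$, define
\[
Jw=\int_0^1M_tw_t\,dt .
\]
The map $J$ raises the degree by at most $r-1$.

\section{The process and its derivatives}

Let $q(T)=\sum_{j<r}(\mathrm{Id}-T)^j/(j+1)$. The differential of the group law is
\[
\partial_s\big|_0\,e^{sv}x=\frac{\ad x}{e^{\ad x}-1}\,v=q(\Ad x)v .
\]
Hence, for $\lambda\in\g$ and $y,z\in G$,
\begin{equation}\label{e:ell}
\partial_s\big|_0\ip{\lambda,ye^{sv}g^nz}=\ip{\ell^n_\lambda(y,z),v},\qquad \ell^n_\lambda(y,z)=\Ad_y^*\,q(\Ad_yM_1^n\Ad_z)^*\lambda .
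\end{equation}
By Lemma \ref{l:M}, $\ell^n_\lambda(y,z)$ converges in $L^2$ to a polynomial $\ell_\lambda(y,z)$. Its $L^2$ norm is at most a constant times $|\lambda|$, uniformly in $n$ and for $y,z$ in bounded sets.

\begin{proposition}\label{p:process}
The variables $\ip{\lambda,yg^nz}$ converge in $\cP_r(\mathbb R)$. The limits $\ip{\lambda,ygz}$ are measurable functions of $g$, and
\begin{align}
D_t\ip{\lambda,ygz}&=PM_t^*\ell_\lambda(y,z),\qquad \E\ip{\lambda,g}=0,\label{e:D}\\
\ip{\lambda,e^vge^w}&=\ip{\lambda,g}+\int_0^1\ip{\ell_\lambda(e^{sv},e^{sw}),v+Mw}\,ds.\label{e:transl}
\end{align}
\end{proposition}

\begin{proof}
The vector $g^n$ is a finite sum of brackets of length $j\le r$, whose coefficients are linear combinations of $j$-fold Stratonovich integrals. So $\ip{\lambda,yg^nz}\in\cP_r(\mathbb R)$.

Perturbing $dB^i$ at time $t$ inserts $e^{se_i}$ between $g^n_t$ and $(g^n_t)^{-1}g^n$. This amounts to multiplying $g^n$ on the left by $e^{sM^n_te_i}$. Thus
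\[
D_t\ip{\lambda,yg^nz}=P_n(M^n_t)^*\ell^n_\lambda(y,z),
\]
where $P_n$ is the projection onto the span of $e_1,\dots,e_n$. These derivatives converge in $L^2(\Omega;\cH)$.

By time reversal, $g^n$ and $(g^n)^{-1}=-g^n$ have the same law. So $\ip{\lambda,g^n}$ is centered, and the Gaussian Poincar\'e inequality shows that it converges in $L^2$. The limit is a bounded linear function of $\lambda$. Formula \eqref{e:transl} holds for $g^n$ by \eqref{e:ell}, and its right side converges. This proves convergence for all $y,z$, together with \eqref{e:D} and \eqref{e:transl}.

Each $\ip{\lambda,g}$ is measurable with respect to the coordinates of $g$, by continuity in $\lambda$. The finite series $\log M$ is the limit of $\ad g^n$, so $\ip{\lambda,(\log M)v}=-\ip{(\ad v)^*\lambda,g}$. Expanding in the basis $(b_\mu)$, we see that $\log M$ preserves the class of $\sigma(g)$-measurable polynomials. Hence so does its exponential $M$. By \eqref{e:ell} and \eqref{e:transl}, $ygz$ is $\sigma(g)$-measurable.
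\end{proof}

The coordinates of $\Phi^m_{s_m}\cdots\Phi^1_{s_1}g^n$ are polynomials of degree at most $r$ in $s$. So their coefficients converge in $\cP_r(\mathbb R)$. Therefore derivatives in $s$ commute with the limit in $n$, and for test functions they commute with expectations.

For a test function $f$, $F=f(ygz)$, and a $\g$-valued polynomial $V$, put
\[
\partial_VF=\sum_\mu(\partial_\mu f)(ygz)\,\ip{\ell_{b_\mu}(y,z),V}.
\]
The chain rule gives, for $v\in\g$ and $\cH$-valued polynomials $u$,
\begin{equation}\label{e:chain}
\begin{gathered}
\partial_s\big|_0f(ye^{sv}gz)=\partial_vF,\qquad\partial_s\big|_0f(yge^{sv}z)=\partial_{Mv}F,\\
\ip{DF,u}_{\cH}=\partial_{Ju}F .
\end{gathered}
\end{equation}
To integrate by parts, we must therefore solve $Ju=V$ with $u_t\in H$.

\section{A right inverse for $J$}

In Sections 4--6 we assume (H). The operator $Q=P+\sum A_iA_i^*$ satisfies $Q\ge\gamma^2$. Put
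\[
S_i=A_i^*Q^{-1},\qquad\Theta(R)=\sum_iA_iRS_i,\qquad R_j=\Theta^j(PQ^{-1}).
\]
The family $(S_i)$ is $\kappa\gamma^{-2}$-bounded. So for a bounded operator $R$ the series $\Theta(R)$ converges strongly, and $\|\Theta(R)\|\le\Lambda^4\|R\|$. We have $\mathrm{Id}=R_0+\Theta(\mathrm{Id})$, and $\Theta^r=0$ by nilpotency. Therefore
\begin{equation}\label{e:res}
\mathrm{Id}=R_0+\dots+R_{r-1},\qquad R_0\g\subset H .
\end{equation}
The next lemma trades one application of $\Theta$ for an oscillation.

\begin{lemma}\label{l:osc}
Let $I\subset[0,1]$ be an interval of length $\sigma$, let $N\ge1$ be an integer, and let $F\in\cP_d(\g)$. There is a process $w$, linear in $F$, which vanishes outside $I$ and is constant on each of the $2N$ equal subintervals of $I$, such that
\[
w_t\in\cP_{d+1}(\g),\qquad\|w_t\|_2\le C_d(N/\sigma)^{1/2}\|F\|_2,
\]
and such that, for every bounded operator $R$,
\[
\|J(1_I\Theta(R)F)-J(Rw)\|_2\le C_d\|R\|\,\sigma N^{-1/2}\|F\|_2 .
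\]
\end{lemma}

\begin{proof}
We may assume $\|R\|=1$. Divide $I$ into $N$ cells $[t_k,t_{k+1}]$ of length $\tau=\sigma/N$. On each cell let $\phi$ be the tent function that vanishes at the endpoints and equals $2$ at the midpoint. Then $\phi$ has mean $1$ on each cell, and $|\phi'|=4/\tau$. For $t$ in the $k$th cell, set
\[
\xi_t=\sum_{i\le n}(B^i_t-B^i_{t_k})S_i,\qquad\zeta_t=\int_{t_k}^t\phi(s)\,dM^n_s .
\]
Let $\xi^{(k)},\zeta^{(k)}$ be their values at the right endpoint. By Lemma \ref{l:ito}, both processes are $O(\sqrt\tau)$.

On the $k$th cell define $w^n_t=-\phi'(t)\xi^{(k)}F$. Since $\sum_i|S_iv|^2<\infty$ for $v\in\g$, the density argument of Lemma \ref{l:M} shows that $w^n_t$ converges in $L^2$. Its limit $w_t$ satisfies the first estimate.

Integration by parts in time gives $\zeta^{(k)}=-\int_{t_k}^{t_{k+1}}\phi'M^n_t\,dt$. Hence
\[
\int_IM^n_tRw^n_t\,dt=\sum_k\zeta^{(k)}R\,\xi^{(k)}F .
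\]
It\^o's product formula, summed over the cells, gives
\begin{align*}
\sum_k\zeta^{(k)}R\,\xi^{(k)}={}&\int_I\phi M^n_t\,dt\,\sum_{i\le n}A_iRS_i+\int_I\phi M^n_tK_nR\,\xi_t\,dt\\
&+\sum_{i\le n}\int_I\big(\phi M^n_tA_iR\,\xi_t+\zeta_tRS_i\big)\,dB^i_t .
\end{align*}
By Lemma \ref{l:ito}, the last line is $O(\sqrt{\sigma\tau})$. The term containing $K_n$ is $O(\sigma\sqrt\tau)$. Finally,
\[
\int_I(\phi-1)M^n_t\,dt=\sum_k\int_{t_k}^{t_{k+1}}(\phi-1)(M^n_t-M^n_{t_k})\,dt=O(\sigma\sqrt\tau).
\]
All three errors are $O(\sigma N^{-1/2})$, uniformly in $n$. Apply these operators to $F$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{l:approx}
For $d\ge0$ and $0<\eta\le1$ there is a linear map $U_{d,\eta}:\cP_d(\g)\to\cP_{d+r-1}(\cH)$ with
\[
\|F-JU_{d,\eta}F\|_2\le\eta\|F\|_2,\qquad\|U_{d,\eta}F\|_2\le\big(\Lambda(d+1)/\eta\big)^a\|F\|_2 .
\]
\end{lemma}

\begin{proof}
Let $N\ge2$ be an integer, $\sigma_0=1/N$, and $w^0=N1_{[0,1/N]}F$. By Lemma \ref{l:M},
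\[
\|F-Jw^0\|_2\le C_dN^{-1/2}\|F\|_2 .
\]
For $1\le l<r$ define recursively
\[
N_l=N/(\sigma_1\cdots\sigma_{l-1}),\qquad\sigma_l=\sigma_{l-1}/(2N_l),
\]
with $N_1=N$. The $N_l$ are integers and $\sigma_l\ge N^{-a}$.

Suppose $w^{l-1}$ is supported in $[0,1/N]$ and constant on consecutive intervals of length $\sigma_{l-1}$. Apply Lemma \ref{l:osc}, with $N_l$ cells, to its value on each of these intervals, and let $w^l$ be the sum of the resulting processes. By induction,
\[
\sup_t\|w^l_t\|_2\le C_dN(\sigma_1\cdots\sigma_l)^{-1/2}\|F\|_2 .
\]
The intervals have total length $1/N$. Summing the errors therefore gives
\begin{align*}
\|J(\Theta(R)w^{l-1})-J(Rw^l)\|_2&\le C_d\|R\|N^{-1}N_l^{-1/2}\sup_t\|w_t^{l-1}\|_2\\
&\le C_d\|R\|N^{-1/2}\|F\|_2 .
\end{align*}
Use this with $R=R_{j-l}$ for $l=1,\dots,j$. The sum telescopes, and
\[
\|J(R_jw^0)-J(R_0w^j)\|_2\le C_dN^{-1/2}\|F\|_2 .
\]
Set $U_{d,\eta}F=R_0(w^0+\dots+w^{r-1})$. By \eqref{e:res}, this process is $H$-valued and $\|F-JU_{d,\eta}F\|_2\le C_dN^{-1/2}\|F\|_2$. Its norm is at most $C_dN^a\|F\|_2$. Take $N=\lceil(C_d/\eta)^2\rceil$.
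\end{proof}

\begin{proposition}\label{p:inverse}
Let $d_k=2r(k+1)$ and $L\ge\Lambda$. For $V\in\cP_r(\g)$ there are $u_k\in\cP_{d_k-1}(\cH)$, $k\ge0$, linear in $V$, such that
\[
\sum_kJu_k=V\ \text{ in }L^2,\qquad\sum_k(Ld_k)^{d_k/2}\|u_k\|_2\le L^a\|V\|_2 .
\]
If $V$ is deterministic, each $u_k$ is supported in $[0,\frac12]$ and depends only on $B|_{[0,1/2]}$.
\end{proposition}

\begin{proof}
Put $\beta_k=(Ld_k)^{d_k/2}$ and $\eta_k=\beta_k/(2\beta_{k+1})$. Then
\[
\eta_k^{-1}=2(Ld_{k+1})^r\Big(1+\frac1{k+1}\Big)^{r(k+1)}\le2(3Ld_{k+1})^r .
\]
Define
\[
V_0=V,\qquad u_k=U_{r+2rk,\,\eta_k}V_k,\qquad V_{k+1}=V_k-Ju_k .
\]
By induction, $V_k$ has degree at most $r+2rk$, and $u_k$ has degree at most $d_k-1$. Lemma \ref{l:approx} gives $\beta_k\|V_k\|_2\le2^{-k}\beta_0\|V\|_2$. Thus $V_k\to0$, and
\[
\beta_k\|u_k\|_2\le(L(k+1))^a\,2^{-k}\|V\|_2 .
\]
Summing over $k$ proves the estimate. The last assertion holds because each step of the construction uses only an interval $[0,1/N]$ with $N\ge2$.
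\end{proof}

\section{Proof of Theorem \ref{t:main}(a)}

Fix $m$ and $p$, and take $L=3\Lambda mp$. Put $V^j=v_j$ if $X_j=\hat v_j$, and $V^j=Mv_j$ if $X_j=\tilde v_j$. In both cases $\|V^j\|_2\le\Lambda^a|v_j|$. Let $(u^j_k)_k$ be given by Proposition \ref{p:inverse} for $V^j$.

Let $F=f(ygz)$ and let $Z$ be a scalar polynomial. The map $V\mapsto\E[Z\partial_VF]$ is continuous in the $L^2$ norm. So \eqref{e:chain} gives
\begin{equation}\label{e:one}
\E[Z\,\partial_{V^j}F]=\sum_k\E[Z\ip{DF,u^j_k}_\cH]=\sum_k\E[F\,\delta(Zu^j_k)].
\end{equation}

Define $Z_\emptyset=1$ and $Z_{k_1\dots k_j}=\delta(Z_{k_1\dots k_{j-1}}u^j_{k_j})$ for $j\le m$. To estimate this polynomial, put $d=d_{k_1}+\dots+d_{k_j}$. If $Z$ has degree at most $d-d_k$ and $u$ has degree at most $d_k-1$, then H\"older's inequality and \eqref{e:chaos} give
\[
\|\delta(Zu)\|_2\le\sqrt d\,\|Z\|_{2+2/d}\|u\|_{2d+2}\le3(3d)^{d_k/2}\|Z\|_2\|u\|_2 .
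\]
Apply this $j$ times, and then pass from $L^2$ to $L^p$ by \eqref{e:chaos}. Convexity of $x\log x$ gives $d^d\le\prod_i(jd_{k_i})^{d_{k_i}}$. Hence
\[
\|Z_{k_1\dots k_j}\|_p\le3^j(3pd)^{d/2}\prod_{i\le j}\|u^i_{k_i}\|_2\le\prod_{i\le j}3(Ld_{k_i})^{d_{k_i}/2}\|u^i_{k_i}\|_2 .
\]
So $Z^{(j)}=\sum_{k_1,\dots,k_j}Z_{k_1\dots k_j}$ converges absolutely in $L^p$, and
\[
\|Z^{(j)}\|_p\le L^{aj}|v_1|\cdots|v_j| .
\]
Put $Z^{(0)}=1$. Summing \eqref{e:one} over $Z=Z_{k_1\dots k_{j-1}}$, we obtain for all $y,z\in G$
\begin{equation}\label{e:step}
\partial_s\big|_0\,\E\big[Z^{(j-1)}f(y(\Phi^j_sg)z)\big]=\E\big[Z^{(j)}f(ygz)\big].
\end{equation}
The weights do not depend on $y$ or $z$. We may therefore differentiate $\E f(\Phi^m_{s_m}\cdots\Phi^1_{s_1}g)$ at $s_1=0$, then at $s_2=0$, and so on. This gives
\[
\E[(X_1\cdots X_mf)(g)]=\E[Z^{(m)}f(g)].
\]
Take $\psi(g)=\E[Z^{(m)}\mid g]$. It satisfies \eqref{e:ibp}, and \eqref{e:bound} for the chosen $p$. Test functions determine finite signed measures, so \eqref{e:ibp} determines $\psi$. Thus $\psi$ does not depend on $p$. \qed

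\begin{remark}\label{r:banach}
In \cite{DM,DEM}, $G$ lies in a Banach group $W\times\mathbf C$. Choose the orthonormal bases to consist of continuous functionals that separate points. Then $g$ is the endpoint of the Brownian motion of those papers, and our translations are the usual ones.

The larger class of functions in \cite{DM} is also covered. Integrating \eqref{e:step} gives
\[
\E\big[Z^{(j-1)}\big(f(\Phi^j_sg)-f(g)\big)\big]=\int_0^s\E\big[Z^{(j)}f(\Phi^j_\sigma g)\big]\,d\sigma .
\]
This is an identity between finite signed measures, and the Banach norm of $g$ has all moments. So it extends to polynomially bounded Borel functions. Apply it to $X_{j+1}\cdots X_mf$ and differentiate at $s=0$, for $j=1,\dots,m$. This proves \eqref{e:ibp} whenever $f$ and these iterated derivatives exist and are polynomially bounded Borel functions.
\end{remark}

\section{Proof of Theorem \ref{t:main}(b)}

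In this section $f$ is a test function with $|f|\le1$. The constants $C$ may depend on $r$, $\Lambda$ and the vector $h$ below, but on nothing else. Integrating \eqref{e:step} with $m=1$ gives
\begin{equation}\label{e:tv}
\|\nu^{ye^v,z}-\nu^{y,z}\|_{TV}\le C|v| .
\end{equation}

\subsection*{Step 1: integration by parts after time $\eps$}
Let $0<\eps\le\frac12$, and let $\mathcal F_\eps$ be generated by $B|_{[0,\eps]}$. Let $\rho\ge0$ be $\mathcal F_\eps$-measurable, with $\rho$ and $D\rho$ in every $L^p$. Let $W$ be an $\mathcal F_\eps$-measurable polynomial with values in a finite-dimensional subspace of $\g$. We claim that, for $F=f(ygz)$,
\begin{equation}\label{e:after}
\big|\E[\rho\,\partial_{M_\eps W}F]\big|\le C\,\E[\rho|W|].
\end{equation}

Use primes for objects built from the Brownian motion $B_{\eps+\cdot}-B_\eps$. For $v\in\g$, Proposition \ref{p:inverse} with $L=\Lambda$ gives $u'_k$ with $\sum J'u'_k=v$. Let $u_k$ be $u'_k$ delayed by $\eps$, so that it is supported in $[\eps,1]$. The identity $M_{\eps+t}=M_\eps M'_t$ holds for each $n$ and passes to the limit. Hence $Ju_k=M_\eps J'u'_k$.

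The variable $Z_v=\sum_k\delta u_k$ is linear in $v$, is independent of $\mathcal F_\eps$, and satisfies $\|Z_v\|_2\le C|v|$. Let $\chi$ be $\rho$ times a coordinate of $W$. Then $D\chi$ vanishes after time $\eps$, so $\delta(\chi u_k)=\chi\,\delta u_k$. The map $V\mapsto\E[\chi\,\partial_{M_\eps V}F]$ is continuous in $L^2$, as one sees by moving $M_\eps$ onto the vectors $\ell_{b_\mu}$. As in \eqref{e:one}, we obtain
\[
\E[\chi\,\partial_{M_\eps v}F]=\E[F\chi Z_v].
\]
Sum over the finitely many coordinates of $W$, bound $|F|$ by $1$, and condition on $\mathcal F_\eps$. This proves \eqref{e:after}.

\subsection*{Step 2: horizontal translations}
Let $h$ be a finite linear combination of the $e_i$. For $0\le s\le1$ put
\[
\theta=\eps^{-1}1_{[0,\eps]}h\in\cH,\qquad\rho_s=\exp\big(s\,\delta\theta-\tfrac12s^2|\theta|_\cH^2\big),\qquad F_s=f(ye^{(1-s)h}gz).
\]
Since $\partial_s\rho_s=\delta(\rho_s\theta)$, formula \eqref{e:chain} gives
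\begin{equation}\label{e:interp}
\frac d{ds}\E[\rho_sF_s]=-\E[\rho_s\,\partial_{h-J\theta}F_s].
\end{equation}
For $n$ so large that $P_nh=h$, and for $t\le\eps$, define
\[
Y^n_t=(M^n_t)^{-1}\Big(h-\frac1\eps\int_0^tM^n_\sigma h\,d\sigma\Big),\qquad W^n_t=Y^n_t-(1-t/\eps)h .
\]
These are polynomials with values in the Lie algebra of $G_n$. We have $W^n_0=0$ and
\[
dW^n_t=-\sum_{i\le n}A_iY^n_t\,dB^i_t+K_nY^n_t\,dt .
\]
Under the probability measure $\rho_s\mathbb P$, the processes $\tilde B^i_t=B^i_t-st\ip{h,e_i}/\eps$ are independent Brownian motions on $[0,\eps]$. Since $[h,Y^n_t]=[h,W^n_t]$,
\[
dW^n_t=-\sum_{i\le n}A_iY^n_t\,d\tilde B^i_t+K_nY^n_t\,dt-\frac s\eps[h,W^n_t]\,dt .
\]
It\^o's formula and (B) give
\[
\frac d{dt}\E[\rho_s|W^n_t|^2]\le C+\frac C\eps\,\E[\rho_s|W^n_t|^2].
\]
By Gronwall's inequality,
\begin{equation}\label{e:small}
\E[\rho_s|W^n_\eps|^2]\le C\eps .
\end{equation}
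Taking $s=0$ shows in particular that $W^n_\eps$ is bounded in $L^2(\mathbb P)$.

By definition, $M^n_\eps W^n_\eps\to h-J\theta$ in $L^2$. For every polynomial $\ell$, we have $(M^n_\eps)^*\ell\to M_\eps^*\ell$ in every $L^p$. Consequently
\[
\E[\rho_s\,\partial_{h-J\theta}F_s]=\lim_n\E[\rho_s\,\partial_{M^n_\eps W^n_\eps}F_s]=\lim_n\E[\rho_s\,\partial_{M_\eps W^n_\eps}F_s].
\]
By \eqref{e:after} and \eqref{e:small}, this has absolute value at most $C\sqrt\eps$. Integrating \eqref{e:interp} gives
\[
\big|\E[\rho_1f(ygz)]-\E f(ye^hgz)\big|\le C\sqrt\eps .
\]
So $\nu^{ye^h,z}$ is within $C\sqrt\eps$, in total variation, of a measure that is absolutely continuous with respect to $\nu^{y,z}$. Letting $\eps\to0$ shows that $\nu^{ye^h,z}\ll\nu^{y,z}$.

\subsection*{Step 3: all translations}
By Chow's theorem, the elements $e^h$ of Step 2 generate the group $\bigcup_nG_n$. This group is dense in $G$ by \eqref{e:res}. Step 2 and \eqref{e:tv} therefore give $\nu^{yw,z}\ll\nu^{y,z}$ for all $y,w,z\in G$. Hence $\nu^{y,z}$ is equivalent to $\nu^{\mathbf e,z}$.

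For right translations we use inversion, as in \cite{DG}. The map $x\mapsto-x$ preserves $\nu_1$ and carries $\nu^{z^{-1},\mathbf e}$ to $\nu^{\mathbf e,z}$, because the same is true for each $g^n$. So $\nu^{\mathbf e,z}$ is equivalent to $\nu_1$. \qed

\section{Proof of Theorem \ref{t:main}(c)}

Let $\mathfrak r$ be the set of $v\in\g$ for which $\sup\{|\ip{\lambda,v}|:|\lambda|_*\le1\}$ is finite. If $\mathfrak r=\g$, the uniform boundedness principle gives (H). So there is $v\notin\mathfrak r$.

If some $[v,x]$ lies outside $\mathfrak r$, replace $v$ by it, and repeat. By nilpotency this stops at a vector $v\notin\mathfrak r$ with $[v,\g]\subset\mathfrak r$. Uniform boundedness then gives
\[
|(\ad v)^*\lambda|\le C|\lambda|_* .
\]

By (B), $|K_n^*\lambda|\le\kappa|\lambda|_*$. Hence $|e^{sK_n^*}\lambda-\lambda|$ and $(\sum_i|A_i^*e^{sK_n^*}\lambda|^2)^{1/2}$ are at most $C|\lambda|_*$ for $0\le s\le1$. Taking adjoints in \eqref{e:duh}, we get
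\[
\|M_t^*\lambda-\lambda\|_2\le C|\lambda|_* .
\]
By \eqref{e:ell}, the vector $\ell_\lambda(e^{sv},\mathbf e)$ is obtained by applying to $\lambda$ a noncommutative polynomial in $M^*-\mathrm{Id}$ and $s(\ad v)^*$ with constant term $\mathrm{Id}$. Therefore
\[
\|\ell_\lambda(e^{sv},\mathbf e)-\lambda\|_2\le C|\lambda|_*
\]
for $s$ in any bounded set. Formulas \eqref{e:D} and \eqref{e:transl} and the Poincar\'e inequality now give, for such $s$,
\[
\big\|\ip{\lambda,e^{sv}g}-s\ip{\lambda,v}\big\|_2\le C|\lambda|_* .
\]

Since $v\notin\mathfrak r$, there are $\lambda_k$ with $\ip{\lambda_k,v}=1$ and $|\lambda_k|_*<2^{-k}$. By density we may take each $\lambda_k$ to be a finite combination of the $b_\mu$. For each $s$, including $s=0$, we then have $\ip{\lambda_k,e^{sv}g}\to s$ almost surely. This proves singularity.

Finally, let $f_k=\sin\ip{\lambda_k,\cdot}$. Then
\[
\E[(\hat vf_k)(g)]=\E\big[\cos\ip{\lambda_k,g}\,\ip{\ell_{\lambda_k}(\mathbf e,\mathbf e),v}\big]\to1,
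\]
whereas $\E[f_k(g)\psi(g)]\to0$ for every $\psi\in L^1(\nu_1)$. \qed

\section{Stratified algebras and examples}\label{s:ex}

\begin{proof}[Proof of Corollary \ref{c:strat}]
The coisometry property says that $P+\sum A_iA_i^*=\mathrm{Id}$. This gives (H) with $\gamma=1$, and the second inequality in (B) with constant $1$.

The Jacobi identity gives
\[
\sum_{k,l}[[e_k,e_l],x_{kl}]=\sum_{k,l}[e_k,[e_l,x_{kl}-x_{lk}]].
\]
Since $\g_2$ has the quotient norm, the bracket on $\g_2\otimes\g_j$ therefore has norm at most $2$.

Suppose that $\sum_i|A_ix|^2\le\kappa_j^2|x|^2$ on $\g_j$. Write $x\in\g_{j+1}$ as $\sum_k[e_k,x_k]$, with $x_k\in\g_j$ and $\sum|x_k|^2=|x|^2$. Then
\[
A_ix=\sum_k[[e_i,e_k],x_k]+\sum_k[e_k,A_ix_k].
\]
Tensoring the map $h\mapsto([e_i,h])_i$ with the identity gives
\[
\sum_i\Big|\sum_k[e_i,e_k]\otimes x_k\Big|^2\le\kappa_1^2|x|^2 .
\]
So the two terms of $A_ix$ have $\ell^2$ norms in $i$ at most $2\kappa_1|x|$ and $\kappa_j|x|$. By induction we may take $\kappa_j=(2j-1)\kappa_1$. The layers are orthogonal, so (B) follows.
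\end{proof}

\subsection*{Graphs}
Consider the algebra associated with a graph in the introduction, with $r\ge2$. Declare its generators $e_i$ orthonormal. The algebra is graded by the number of occurrences of each generator, and this splits each map $\g_1\otimes\g_j\to\g_{j+1}$ into finite-dimensional blocks. So the quotient seminorms are norms. By the Jacobi identity and induction on $k$, the bracket on $\g_k\otimes\g_j$ has norm at most $2^{k-1}$. The completion is thus a canonically stratified algebra.

The brackets $[e_i,e_j]$, one for each edge, are orthogonal and have squared norm $\frac12$. Hence
\[
\sum_i|[e_i,h]|^2=\frac12\sum_j\deg(j)\ip{h,e_j}^2 .
\]
Corollary \ref{c:strat} therefore applies to every graph of bounded degree. The constants in \eqref{e:bound} depend only on the step, the maximal degree and $t$.

For the infinite complete graph, (H) and the second inequality in (B) still hold, but the first inequality does not.

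\begin{proposition}
For the infinite complete graph and $r=2$, conclusions \textup{(a)} and \textup{(b)} both fail in the direction $[e_1,e_2]$.
\end{proposition}

\begin{proof}
Up to normalization, the coordinates of $g$ are the $B^i_1$ and the L\'evy areas $\mathcal A_{ij}=\mathcal A(B^i,B^j)=-\mathcal A_{ji}$. We show that $\mathcal A_{12}$ is a function of the areas attached to the other edges.

The functions $\mathcal A(B^j,\cdot)$ are independent, identically distributed elements of the separable $L^2$ space of Wiener measure. For $j\ge3$, the law of large numbers, applied conditionally on $B^1$ and $B^j$, gives
\[
\Delta_j^2:=\|\mathcal A(B^1,\cdot)-\mathcal A(B^j,\cdot)\|_{L^2}^2=\lim_n\frac1n\sum_{k=j+1}^{j+n}(\mathcal A_{1k}-\mathcal A_{jk})^2 .
\]
By separability, $\inf_j\Delta_j=0$ almost surely. Let $j(\eps)$ be the first $j\ge3$ with $\Delta_j<\eps$. It does not depend on $B^2$, so integrating over $B^2$ first gives
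\[
\E(\mathcal A_{12}-\mathcal A_{j(\eps)2})^2\le\eps^2 .
\]
The variable $\mathcal A_{j(\eps)2}$ is a function of the other areas. Hence so is $\mathcal A_{12}$, almost surely.

Translation by $s[e_1,e_2]$ changes only $\mathcal A_{12}$. For $s\neq0$ it therefore produces a measure singular to $\nu_1$. Next choose test functions $\varphi_k$ of the other areas that converge to $\mathcal A_{12}$ in probability. The functions $\sin(\mathcal A_{12}-\varphi_k)$ rule out \eqref{e:ibp}, exactly as in the proof of Theorem \ref{t:main}(c).
\end{proof}

\end{document}
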